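\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\M}{\boldsymbol{M}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\RCF}{\mathrm{RCF}}
\DeclareMathOperator{\cl}{cl}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Stable formulas in real closed fields]{Stable formulas in real closed fields without resolution of singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 \textit{Mathematics Subject Classification}. Primary 03C64; Secondary 03C45, 14P10}
\thanks{\textit{Key words and phrases}. real closed fields, stable formulas, equations}

\begin{document}

\begin{abstract}
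Hoffmann, Tran and Ye state that a parameter-free formula in the theory of real closed fields is stable exactly when it is a disjunction of formulas order-free isomorphic to special stable ones. We prove the implication for which they use Hironaka's theorem in a few lines, with arbitrary parameters. We show that the equivalence itself is false, whichever way the isomorphisms point. We then prove a corrected equivalence, also with arbitrary parameters, from basic o-minimality.
\end{abstract}

\maketitle

\section{Introduction}

Many individual formulas in an unstable theory are stable, and much of stability theory applies to them one at a time; see \cite[Chapter~1]{Pillay}. It is therefore worth knowing which formulas are stable in the familiar unstable theories. For the theory $\RCF$ of real closed fields, in the language $L=\{+,-,\cdot,0,1,<\}$, this question was taken up by Hoffmann, Tran and Ye \cite{HTY}.

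We use their terminology. A formula $\varphi(x;y)$, possibly with parameters, is {\bf rectangular} if it is equivalent to one of the form $\psi(x)\wedge\theta(y)$. It is {\bf order-free} if it is equivalent to a Boolean combination of polynomial equalities, and {\bf special stable} if it is the conjunction of a rectangular formula and an order-free one. An order-free isomorphism is, roughly, a map given piecewise by bijections $(a,b)\mapsto(g(a),h(b))$ with $g$ and $h$ order-free; see Definition~\ref{def:iso}. The main result of \cite{HTY} (Theorem~1.5 there, and Theorem~5.2 for real parameters) is the following assertion.

\begin{itemize}
\item[$(\ast)$] \emph{An $L$-formula $\varphi(x;y)$ is stable if and only if it is equivalent to a disjunction of formulas, each order-free isomorphic to a special stable $L$-formula.}
\end{itemize}

Their argument for ``only if'' uses triangulation, Hausdorff dimension, resolution of singularities and the compactness of real projective space, and they leave the case of non-Archimedean parameters open. The special stable sets they seek lie on a resolution and are mapped \emph{onto} pieces of the given set. In that sense the implication has a very short proof, with any parameters and a single disjunct.

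\begin{theorem}\label{thm:image}
Let $A$ be any set of parameters. The set defined by an $L(A)$-formula $\varphi(x;y)$ is the image of an $A$-definable special stable set under an order-free isomorphism given by a coordinate projection.
\end{theorem}

Stability is not a hypothesis here, so the converse must fail. Reversing the direction of the isomorphisms does not help, because of the following set.

\begin{example}\label{ex:lines}
Let $|x|=|y|=2$, and let $H$ be defined by
$$x_2=y_1x_1+y_2\quad\wedge\quad x_1<y_1 .$$
The equality says that the point $x$ lies on the line with coefficients $y$. Two distinct lines share at most one point, so $H$ is stable, whatever inequality we add.
\end{example}

\begin{prop}\label{prop:false}
\leavevmode
\begin{enumerate}
\item The unstable set defined by $0<x<y$ is the image of a parameter-free special stable set under an order-free isomorphism.
\item The stable set $H$ is not a finite union of sets that admit order-free isomorphisms to special stable sets, even if parameters are allowed.
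\end{enumerate}
\end{prop}

Thus \emph{$(\ast)$ is false as stated, and we cannot prove it in full}. If ``isomorphic'' means that there is an isomorphism from the special stable set, or one in either direction, then ``only if'' holds by Theorem~\ref{thm:image} and ``if'' fails by (1). If it means that there is an isomorphism to the special stable set, or one in each direction, then ``only if'' fails by (2).

There is nevertheless a true equivalence of the same shape. Following Srour \cite{PS}, call $\varphi(x;y)$ an {\bf equation} if the finite intersections of sets defined by instances $\varphi(x;b)$ satisfy the descending chain condition. Rectangular formulas are equations, and so is the formula in Example~\ref{ex:lines}. We widen ``rectangular'' to ``equation'' in the definition of special stable, and drop the isomorphisms.

\begin{theorem}\label{thm:main}
For a formula $\varphi(x;y)$ with arbitrary parameters in a model of $\RCF$, the following are equivalent.
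\begin{enumerate}
\item $\varphi$ is stable.
\item There are no definable maps $\gamma,\delta$ on a nonempty open interval $J$ such that $\varphi(\gamma(s);\delta(t))\Leftrightarrow s<t$ for all distinct $s,t\in J$.
\item $\varphi$ is equivalent to a disjunction of formulas, each the conjunction of an equation and an order-free formula.
\end{enumerate}
In (3), the equations may be chosen to define closed sets, and the order-free formulas to define Zariski open sets.
\end{theorem}

Equations are less explicit than rectangular formulas, but (3) is not a formal consequence of stability: some stable theories have formulas that are not Boolean combinations of equations; see \cite{Junker}. Section~\ref{sec:iso} proves Theorem~\ref{thm:image} and Proposition~\ref{prop:false}. Sections~\ref{sec:slope} and~\ref{sec:rcf}, which are independent of it, prove Theorem~\ref{thm:main}.

We use no result of \cite{HTY}, but we take three ideas from it: copying coordinates to both sides of the partition (their Lemma~5.1), detecting instability by a ``slope'' (their Example~1.1), and inducting on dimension through Zariski closures. Condition (2) is close to work of Hasson and Onshuus \cite{HO}, who find linear orders on one-dimensional sets in unstable structures definable in o-minimal ones, and who also compare fibers modulo small sets. Lemma~\ref{lem:cells} is related to the comparison of forking and thorn-forking for stable formulas in \cite{Onshuus}. Stable sets in ordered vector spaces are studied by Gir\'on \cite{Giron}. We say nothing here about the results of \cite{HTY} on dense linear orders and ordered groups.

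\subsection*{Notations and conventions}
We work in a monster model $\M$ of $\RCF$, and ``definable'' allows parameters. We pass freely between formulas and the sets they define. For $D\subseteq\M^{(x;y)}=\M^x\times\M^y$ and $b\in\M^y$, put $D_b=\{a\mid (a,b)\in D\}$. Intervals are nonempty. Topological terms refer to the order topology unless we say ``Zariski'', and $\dim$ is o-minimal dimension, with $\dim\emptyset=-\infty$.

\section{Preliminaries}

A definable $D\subseteq\M^{(x;y)}$ is {\bf unstable} if there are $(a_i,b_i)_{i<\omega}$ with $(a_i,b_j)\in D\Leftrightarrow i\leqslant j$. Boolean combinations of stable sets are stable \cite[Chapter~1, Lemma~2.1]{Pillay}.

Equations are stable. Indeed, if $D$ is unstable, then reversing finite segments of a witness and using saturation gives $(a_i,b_i)_{i<\omega}$ with $(a_i,b_j)\in D\Leftrightarrow i\geqslant j$. Then $a_n$ lies in $D_{b_0}\cap\dots\cap D_{b_n}$ but not in $D_{b_{n+1}}$, so the chain condition fails. Algebraic sets are equations by Hilbert's basis theorem, so order-free sets are stable.

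A map is called order-free if it is a restriction of a map with order-free graph. The following is \cite[Definition~2.3]{HTY}.

\begin{definition}\label{def:iso}
Let $D'\subseteq\M^{(x';y')}$ and $D\subseteq\M^{(x;y)}$. A map $f:D'\to D$ is an {\bf order-free isomorphism} if there are finite covers $(U'_i)$ of $D'$ and $(U_i)$ of $D$ by order-free sets, and order-free maps
$$g_i:\pi_{x'}(U'_i)\to\pi_x(U_i),\qquad h_i:\pi_{y'}(U'_i)\to\pi_y(U_i),$$
such that $g_i\times h_i$ restricts to a bijection $U'_i\to U_i$ which carries $U'_i\cap D'$ onto $U_i\cap D$ and agrees with $f$ on $U'_i\cap D'$. Here the $\pi$'s are the coordinate projections.
\end{definition}

The inverse of $g_i\times h_i$ need not be a product of maps, so the definition is not symmetric in $D$ and $D'$.

Besides cell decomposition and the piecewise continuity of definable functions \cite[Chapter~3]{vdD}, we need only the following textbook results.

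\begin{fact}\label{fact}
\leavevmode
\begin{enumerate}
\item Dimension is definable in families. If all fibers of a definable surjection $S\to T$ have dimension $k$, then $\dim S=\dim T+k$. A nonempty relatively open definable subset of a cell $C$ has dimension $\dim C$. If $S\neq\emptyset$ is definable, then $\dim(\cl(S)\setminus S)<\dim S$. See \cite[Chapter~4, \S1]{vdD}.
\item Definable surjections have definable sections, and definable equivalence relations have definable sets of representatives \cite[Chapter~6, \S1]{vdD}.
\item A definable set and its Zariski closure have the same dimension \cite[\S2.8]{BCR}.
\item A semialgebraic map $\Rr^m\to\Rr^n$ is analytic on a dense open subset of $\Rr^m$ \cite[\S\S2.9, 8.1]{BCR}.
\end{enumerate}
\end{fact}

\section{Order-free isomorphisms}\label{sec:iso}

In this section we settle both directions of $(\ast)$. The proof in \cite{HTY} gives each side of the partition a copy of the coordinates introduced by blowing up. It is enough to give the first side a copy of $y$.

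\begin{proof}[Proof of Theorem~\ref{thm:image}]
Let $D$ be the set defined by $\varphi$. Take a new tuple $z$ with $|z|=|y|$, and in $\M^{(x,z;y)}$ put
$$U'=\{(a,c;b)\mid c=b\},\qquad D'=U'\cap(D\times\M^y).$$
Then $U'$ is order-free and $D\times\M^y$ is rectangular, so $D'$ is special stable, and it is $A$-definable. Let $g(a,c)=a$ and $h(b)=b$. The map $g\times h$ is a linear bijection from $U'$ to $U=\M^{(x;y)}$ carrying $D'$ onto $D$. So Definition~\ref{def:iso} holds with the one-element covers $U'$ and $U$.
\end{proof}

Part (1) of Proposition~\ref{prop:false} is a special case. We give a second proof of it, to show that the failure already occurs for an ordinary blow-up.

\begin{proof}[Proof of Proposition~\ref{prop:false}]
(1) Let $U'=\{(a,c;b)\mid a\neq0,\ b=ca\}$, an open part of the blow-up of the plane at the origin. Forgetting $c$ is a bijection from $U'$ to $\{(a;b)\mid a\neq0\}$. It carries the special stable set $U'\cap\{a>0,\ c>1\}$ onto $\{0<a<b\}$.

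(2) Call a condition on $(a,b)$ \emph{separated} if it has the form $P(g(a),h(b))=0$, where $P$ is a polynomial over $\M$ and $g,h$ are everywhere defined definable maps. Suppose $D'$ has an order-free isomorphism to a special stable set $D$. In the notation of Definition~\ref{def:iso},
$$D'=\bigcup_i\{(a,b)\in U'_i\mid (g_i(a),h_i(b))\in D\}.$$
Extend $g_i$ and $h_i$ by zero, and express the rectangular part of $D$ by characteristic functions. This defines $D'$ by a Boolean combination of separated conditions. So it suffices to show that no such combination defines $H$.

Suppose one does. The existence of suitable parameters is expressed by an $L$-sentence, and $\RCF$ is complete, so we may work in $\Rr$. By Fact~\ref{fact}(4), the finitely many maps $g$ that occur are analytic on a dense open $G\subseteq\Rr^2$, and the maps $h$ on a dense open $G'\subseteq\Rr^2$. As $(u,v)\mapsto(u,v-u^2)$ is a homeomorphism of $\Rr^2$, there is $(u,v)\in G$ with $(u,v-u^2)\in G'$. For $(s,t)$ in a small open disc $B$ centered at $(u,u)$, we then have
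$$a:=(s,v)\in G,\qquad b:=(t,\,v-st)\in G'.$$
Each $P(g(a),h(b))$ is an analytic function of $(s,t)\in B$, so its zero set is either $B$ or nowhere dense. Hence the Boolean combination has a constant truth value outside a nowhere dense subset of $B$. But $a$ always lies on the line $b$, so $(a,b)\in H$ exactly when $s<t$. This holds on one half of $B$ and fails on the other, a contradiction.
\end{proof}

\begin{remark}
Two steps in the proof of \cite[Theorem~5.2]{HTY} fail. The ``if'' part invokes their Lemma~2.4, which transfers stability from the target of an isomorphism to its source, whereas the opposite transfer is needed. The ``only if'' part uses that a coordinate projection which is injective on a piece of the variety, and bijective on tangent spaces, preserves stability. However, forgetting $x_2$ is an isomorphism from the variety $x_2=y_1x_1+y_2$ to affine $3$-space, and it sends $H$ to the unstable set $x_1<y_1$.
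\end{remark}

\section{Sets without slope}\label{sec:slope}

Our aim here is to show that closed stable sets are equations. All we use about stability is its effect on one-parameter families of fibers.

Call $s\in\M$ a {\bf jump} of a definable $S\subseteq\M$ if, for some $\varepsilon>0$, one of the intervals $(s-\varepsilon,s)$ and $(s,s+\varepsilon)$ is contained in $S$ and the other is disjoint from $S$. By o-minimality, if an open interval $J$ contains no jump of $S$, then $S\cap J$ is finite or cofinite in $J$.

\begin{definition}
A definable $D\subseteq\M^{(x;y)}$ has {\bf no slope} if, for every definable $\delta:\M\to\M^y$, the sets
$$\{t\mid(a,\delta(t))\in D\},\qquad a\in\M^x,$$
have only finitely many jumps altogether.
\end{definition}

A jump of a Boolean combination of sets is a jump of one of them. So the sets with no slope are closed under Boolean combinations.

\begin{lemma}\label{lem:slope}
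If $D$ is stable, then it satisfies condition (2) of Theorem~\ref{thm:main}. If it satisfies that condition, then it has no slope.
\end{lemma}

\begin{proof}
Given $\gamma,\delta,J$ violating (2), choose $s_0<t_0<s_1<t_1<\cdots$ in $J$. Then $(\gamma(s_i),\delta(t_j))\in D\Leftrightarrow i\leqslant j$, so $D$ is unstable.

Now suppose some $\delta$ gives infinitely many jumps. Replacing $\delta(t)$ by $\delta(-t)$ if necessary, we have infinitely many $s$ for which there are $a$ and $\varepsilon>0$ with
$$(a,\delta(t))\in D\iff s<t\qquad\text{whenever }0<|t-s|<\varepsilon.$$
The set of these $s$ is definable, so it contains an open interval $J$. By Fact~\ref{fact}(2), we may choose $a=\gamma(s)$ and $\varepsilon=\varepsilon(s)$ definably for $s\in J$. Shrink $J$ around a point of continuity of $\varepsilon$ until every value of $\varepsilon$ on $J$ exceeds the length of $J$. Then $\gamma,\delta,J$ violate (2).
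\end{proof}

The next lemma says that, up to sets of smaller dimension, there are only finitely many fibers.

\begin{lemma}\label{lem:cells}
Suppose $D$ has no slope, and $X\subseteq\M^x$ is definable of dimension $d\geqslant0$. Then $X$ has a finite partition into cells such that, for each cell $C$ and each $b\in\M^y$, one of $C\cap D_b$ and $C\setminus D_b$ has dimension less than $d$.
\end{lemma}

\begin{proof}
Write $b\sim b'$ if $\dim\big(X\cap(D_b\triangle D_{b'})\big)<d$. This is a definable equivalence relation. If it has finitely many classes, with representatives $b_1,\dots,b_r$, then any cell decomposition of $X$ compatible with $D_{b_1},\dots,D_{b_r}$ is as required.

Suppose it has infinitely many classes. Take a definable set of representatives. One of its coordinate projections contains an open interval $J$, and a definable section over $J$ is a map $\delta:J\to\M^y$ whose values are pairwise inequivalent. Extend $\delta$ by zero. As $D$ has no slope, we may shrink $J$ to avoid all the jumps. Then for each $a\in X$ the set $\{t\in J\mid a\in D_{\delta(t)}\}$ is finite or cofinite in $J$. Let $X_0$ be the definable set of those $a\in X$ for which it is cofinite, and put
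$$S=\{(a,t)\in X\times J\mid a\in D_{\delta(t)}\triangle X_0\}.$$
The fibers of $S$ over $X$ are finite, so $\dim S\leqslant d$. Hence $S_t=X\cap(D_{\delta(t)}\triangle X_0)$ has dimension less than $d$ for all but finitely many $t\in J$. Any two such $t\neq t'$ give $\delta(t)\sim\delta(t')$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:closed}
A closed definable set $E\subseteq\M^{(x;y)}$ with no slope is an equation.
\end{lemma}

\begin{proof}
Fix a sequence $(b_j)_{j<\omega}$ in $\M^y$. We show, by induction on $d=\dim X$, that for every definable $X\subseteq\M^x$ the chain $(X\cap E_{b_0}\cap\dots\cap E_{b_n})_{n<\omega}$ is eventually constant. The case $X=\M^x$ is the lemma.

The claim is trivial for $X=\emptyset$. Otherwise it suffices to prove it for each cell $C$ given by Lemma~\ref{lem:cells}. If $\dim(C\cap E_{b_j})<d$ for some $j$, apply the inductive hypothesis to $C\cap E_{b_j}$. If not, then $\dim C=d$, and each $C\setminus E_{b_j}$ is a relatively open subset of $C$ of dimension less than $d$. So each $C\setminus E_{b_j}$ is empty, and the chain for $C$ is constant.
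\end{proof}

\begin{remark}
Lemmas~\ref{lem:slope} and~\ref{lem:cells} also give a short proof, for $\RCF$, of the description of large stable sets in \cite[Proposition~1.2]{HTY}. Let $D$ be stable and take $X=\M^x$. For each open cell $C$ of the partition, let $Y_C=\{b\mid\dim(C\setminus D_b)<|x|\}$. Every fiber of $D\triangle\bigcup_C(C\times Y_C)$ over $\M^y$ has dimension less than $|x|$. So $D$ differs from a finite union of rectangular sets by a set of dimension less than $|x|+|y|$.
\end{remark}

\section{Stable formulas in RCF}\label{sec:rcf}

It remains to reduce to closed sets. We do so by adding a small algebraic set, which cannot create a slope.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $D$ be the set defined by $\varphi$. Equations and order-free sets are stable, so (3) implies (1). By Lemma~\ref{lem:slope}, (1) implies (2), and (2) implies that $D$ has no slope. We finish by showing, by induction on $\dim D$, that a set $D$ with no slope is a finite union of sets $E\setminus W$, where $E$ is a closed equation and $W$ is algebraic.

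We may assume $D\neq\emptyset$. Let $W$ be the Zariski closure of $\cl(D)\setminus D$. By Fact~\ref{fact}(1) and~(3), $\dim W<\dim D$. Being algebraic, $W$ is stable, so it has no slope by Lemma~\ref{lem:slope}. Hence $E:=D\cup W$ and $D\cap W$ have no slope. Since $E=\cl(D)\cup W$ is closed, it is an equation by Lemma~\ref{lem:closed}. Finally,
$$D=(E\setminus W)\cup(D\cap W),$$
and the inductive hypothesis applies to $D\cap W$.
\end{proof}

\end{document}
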